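# Lie–Hermitian manifolds with constant holomorphic sectional curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Zheng conjectured that a compact Lie–Hermitian manifold with constant Chern holomorphic sectional curvature $c$ is Kähler if $c\ne0$ and Chern flat if $c=0$. They proved this for nilpotent groups. We prove it for all Lie groups. We also show that, on any compact Hermitian manifold with constant holomorphic sectional curvature $c$, the top Segre number is a universal multiple of $c^n$ times the volume.

## 1. Introduction

Let $R$ be the Chern curvature of a Hermitian manifold $(M^n,g)$, and let $\omega=i\sum g_{j\bar k}dz^j\wedge d\bar z^k$. Put $\mathcal H(X)=R(X,\bar X,X,\bar X)$. The holomorphic sectional curvature is $H(X)=\mathcal H(X)/|X|^4$. An old conjecture states that a compact Hermitian manifold with $H\equiv c$ is Kähler if $c\neq0$ and has $R=0$ if $c=0$.

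The conjecture holds for surfaces [BG, ADM], for threefolds [QT, CZ2], and for $c\le0$ in Fujiki's class [QT]. However, Qin and Tian [QT] constructed counterexamples with $c=0$ in every dimension $n\ge7$.

A compact Hermitian manifold is *Lie–Hermitian* if its universal cover is a Lie group $G$ with a left-invariant Hermitian structure $(J,g)$. The deck group need not lie in $G$. Li and Zheng [LZ1, Conjecture D] posed the conjecture for this class. In arbitrary dimension it was known for unimodular Lie algebras of the following types:

* nilpotent (Li–Zheng [LZ1]);
* solvable with $J$-invariant commutator (Huang–Zheng [HZ]);
* almost abelian, or with an abelian ideal of codimension two (Li–Zheng [LZ2], Chen–Zheng [CZ1]);
* two-step solvable (Guan–Guo [GG]).

All of these are special solvable algebras. We remove every restriction on the group.

**Theorem A.** *Let $G$ be a simply connected Lie group with a left-invariant Hermitian structure such that $H\equiv c$.*

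1. *If $G$ is unimodular, then $c=0$ and $R=0$.*
2. *If $G$ covers a compact Hermitian manifold, then $g$ is Kähler when $c\ne0$, and $R=0$ when $c=0$. Thus Conjecture D of [LZ1] is true.*
3. *If $c=0$ and the Levi factor of $\mathfrak g$ has no compact simple ideal (for instance, if $G$ is solvable), then $R=0$.*

The case $c\neq0$ rests on a formula that needs no homogeneity. Let $s_n(B)$ be the coefficient of $t^n$ in $\det(1-tB)^{-1}$. The corresponding Chern number $s_n[M]$ of $T^{1,0}M$ is, up to a sign convention, the top Segre number.

**Theorem B.** *If a compact Hermitian manifold $(M^n,g)$ has pointwise constant holomorphic sectional curvature $c:M\to\mathbb R$, then*
$$s_n[M]=\binom{2n}{n}\frac1{(4\pi)^n}\int_Mc^n\omega^n .$$

In particular, a compact complex manifold whose Chern numbers vanish has no Hermitian metric, invariant or not, with $H$ a nonzero constant.

For $c=0$ we first show that the complexification of $G$ acts on $G$ (§4). We then analyse this action using curvature inequalities (§§3, 5–7). Besides standard Lie theory, we use two published results.

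* **Sibony [Si].** If a complex manifold has a bounded plurisubharmonic (psh) function that is smooth and strictly psh near $p$, then it is Kobayashi hyperbolic at $p$.
* **Nakajima [Na].** A homogeneous Kobayashi hyperbolic manifold is biholomorphic to a bounded domain.

## 2. The Segre number and the case $c\ne0$

**Proof of Theorem B.** Symmetrize the Christoffel symbols of the Chern connection in holomorphic coordinates. This gives the connection $\nabla^0=\nabla-\frac12T$ on $T^{1,0}M$, where $T$ is the torsion. Its curvature $R^0$ has no $(0,2)$-part, and its $(1,1)$-part is
$$R^0_{i\bar jk\bar l}=\tfrac12\big(R_{i\bar jk\bar l}+R_{k\bar ji\bar l}\big).$$
Only this part contributes to characteristic forms of top degree.

Fix a point and a unitary frame, and let $\mathbb B\subset\mathbb C^n$ be the unit ball. Expanding the Gaussian integral for $\det(1-tB)^{-1}$ gives
$$s_n(B)=\binom{2n}n\operatorname{avg}_{v\in\mathbb B}\langle Bv,v\rangle^n.$$
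Put $F_j(v)=\frac12\sum R^0_{i\bar jk\bar l}v_iv_k\bar v_l$. Then
$$\partial F_j/\partial v_i=\sum R^0_{i\bar jk\bar l}v_k\bar v_l,\qquad \sum F_j\bar v_j=\tfrac c2|v|^4 .$$
Hence
$$s_n\big(\tfrac i{2\pi}R^0\big)=\binom{2n}n(2\pi)^{-n}\operatorname{avg}_{\mathbb B}\det(\partial F_j/\partial v_i)\;\omega^n .$$

We evaluate the average by the argument behind Leray's Cauchy–Fantappiè formula. Let $\beta=\sum F_j\,d\bar v_j$ and $\beta_0=\frac c2\sum v_j\,d\bar v_j$. On $\partial\mathbb B$ both forms are circle invariant, and they take the same constant value on the generator of the circle action. So $\beta-\beta_0$, $d\beta$ and $d\beta_0$ restrict to pull-backs from $\mathbb{CP}^{n-1}$. By Stokes' theorem and for degree reasons,
$$\int_{\mathbb B}(d\beta)^n-(d\beta_0)^n=\int_{\partial\mathbb B}(\beta-\beta_0)\wedge\sum_k(d\beta)^k\wedge(d\beta_0)^{n-1-k}=0 .$$
Since $(d\beta)^n=n!\det(\partial F_j/\partial v_i)\prod dv_j\wedge d\bar v_j$, the average equals $(c/2)^n$. Thus, pointwise,
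$$s_n\big(\tfrac i{2\pi}R^0\big)=\binom{2n}n\Big(\frac c{4\pi}\Big)^n\omega^n.\tag{1}$$
Integration proves the theorem. ∎

**Proof of Theorem A for $c\neq0$.** Compare $\nabla^0$ with the flat connection of a left-invariant frame. This shows that (1) is the differential of a left-invariant $(2n-1)$-form. On a unimodular group such forms are closed, so $c\ne0$ is impossible.

Now suppose that $c\ne0$ and that $G$ covers a compact $M$. Write $G=L/K$, where $L$ is the identity component of the holomorphic isometry group and $K$ is compact and connected. After passing to a finite cover, $M=\Gamma\backslash L/K$ with $\Gamma\subset L$.

Every $K$-invariant splitting $\mathfrak l=\mathfrak k\oplus\mathfrak m$ gives a connection on $\Gamma\backslash L\to M$ with curvature $-[x,y]_{\mathfrak k}$, for $x,y\in\mathfrak m$. By Theorem B, $s_n[M]\ne0$. Homogeneous polynomials of degree $n$ are spanned by $n$-th powers of linear forms. So there is $\lambda\in\mathfrak k^*$, extended by zero on $\mathfrak m$, such that $\lambda([\cdot,\cdot])$ is nondegenerate on $\mathfrak m$.

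Let $\mathfrak a$ be an abelian ideal of $\mathfrak l$. An element of $\mathfrak a\cap\mathfrak k$ is both ad-nilpotent and ad-semisimple. It is therefore central, and so zero by effectiveness. We may thus choose $\mathfrak m\supset\mathfrak a$, and nondegeneracy gives $\mathfrak a=0$. Hence $\mathfrak l$ is semisimple.

Take $\mathfrak m=\mathfrak k^\perp$ for the Killing form, and let $t\in\mathfrak k$ be dual to $\lambda$. By nondegeneracy, the centralizer of $t$ lies in $\mathfrak k$. Choose a Cartan decomposition $\mathfrak l=\mathfrak k'\oplus\mathfrak p$ with $\mathfrak k\subset\mathfrak k'$. Then $\mathfrak k$ has full rank in $\mathfrak k'$. So $G$ is homotopy equivalent to the compact manifold $K'/K$, which has positive Euler characteristic by Hopf–Samelson.

A connected Lie group with nonzero Euler characteristic is contractible, so $K'=K$. Thus $(L,K)$ is a symmetric pair, and the invariant form $\omega$ is closed. ∎

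## 3. Curvature inequalities

Write $\mathfrak g_{\mathbb C}=V\oplus\mathfrak q$, where $V=\mathfrak g^{1,0}$ and $\mathfrak q=\bar V$. Let $A$ be the representation of $\mathfrak q$ on $V\cong\mathfrak g_{\mathbb C}/\mathfrak q$, and put $A_Y=A(\bar Y)$. On $V$ we have $\nabla_{\bar Y}=A_Y$ and $\nabla_Y=-A_Y^*$. Also $[X,\bar Y]=-A_YX+\overline{A_XY}$. Therefore, as in [LZ1, Lemma 1],
$$R(X,\bar Y)=[A_Y,A_X^*]-A^*_{A_YX}-A_{A_XY}.\tag{2}$$

A *$J$-subalgebra* is a $J$-invariant subalgebra of $\mathfrak g$. The condition $H\le0$ passes to $J$-subalgebras. If $\mathfrak a\supset\mathfrak q$ is a complex subalgebra of $\mathfrak g_{\mathbb C}$, then $V\cap\mathfrak a$ is a $\mathfrak q$-submodule of $V$. It is the $(1,0)$-part of the $J$-subalgebra $\mathfrak g\cap\mathfrak a$.

For a character $\lambda$ of $\mathfrak q$, let $\theta_\lambda\in\mathfrak g_{\mathbb C}^*$ be its unique extension that is imaginary on $\mathfrak g$. For a submodule $W$, put $\theta_W=\theta_{\operatorname{tr}_WA}$ and $\Theta_W=d\theta_W$. This is a $(1,1)$-form, and
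$$\Theta_W(X,\bar X)=-2\operatorname{Re}\operatorname{tr}_WA_{A_XX}.\tag3$$
Let $\deg W$ be the trace of $\Theta_W$ over a unitary basis of $V$. Let $S_Y:W\to W^\perp$ be $A_Y^*$ followed by orthogonal projection. For a unitary basis $e_k$ of $W$, formula (2) gives
$$\sum_kR(Y,\bar Y,e_k,\bar e_k)=\Theta_W(Y,\bar Y)+|S_Y|^2.\tag4$$

Call a subspace $W\subset V$ *split* if it has a unitary basis $e_k$ such that
$$A_Xe_k\in\mathbb Ce_k\quad(X\in W),\qquad A_{e_k}e_k=0 .$$
A $J$-subalgebra is split if its $(1,0)$-part is. By (3), *a semidefinite form $\Theta_{W'}$ contains every split subspace in its kernel*.

Trace identities related to the next lemma appear in [GG].

**Lemma 1.** *Assume $H\le0$. Let $W$ be a split submodule, with basis $e_k$ as above.*

(a) *If $W=V$, then $R=0$.*

(b) *If $\deg W=0$, then $W^\perp$ is a submodule.*

(c) *Suppose that $W$ is a subalgebra. Let $Y\perp W$ be a unit vector with $A_{e_k}Y=C_k+b_kY$, where $C_k\in W$ and $b_k\in\mathbb C$. Put $Y_k=A_{e_k}^*Y-\bar b_kY$, which is orthogonal to $W+\mathbb CY$. Then*
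$$\Theta_W(Y,\bar Y)+\sum_k|S_Ye_k+Y_k|^2+\sum_k|C_k|^2\le0 .$$

(d) *If $W$ is a subalgebra, and $A_XW=0$ and $A_XV\subset W$ for all $X\in W$, then $\Theta_W\le0$.*

**Proof.** (a) Here $R$ is diagonal, with entries $\Theta_k=\Theta_{\mathbb Ce_k}$, and $\Theta_k(e_j,\bar e_j)=0$. So
$$\mathcal H\Big(\sum y_je_j\Big)=\sum_k\sum_{i\ne j}\Theta_k(e_i,\bar e_j)|y_k|^2y_i\bar y_j .$$
This polynomial is nonpositive and has mean zero on the unit sphere, so it vanishes. Its monomials are distinct, so all $\Theta_k=0$.

For the other parts let $X=e_k$. By (2), $\mathcal H(X)=|A_X^*X|^2\geq0$, so $X$ is a maximum point of $\mathcal H$. Hence, for every $Y$,
$$R(Y,\bar Y,X,\bar X)+R(X,\bar X,Y,\bar Y)+2\operatorname{Re}R(X,\bar Y,Y,\bar X)\le0.\tag5$$
Moreover $R(X,\bar X)=[A_X,A_X^*]$, and
$$R(X,\bar Y,Y,\bar X)=\langle A_YA_X^*Y,X\rangle-\langle Y,A_{A_YX}X\rangle-\langle A_{A_XY}Y,X\rangle.\tag6$$

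(b) Sum over $Y$ in a unitary basis of $V$. The first and third terms of (6) cancel. The linear map $Y\mapsto A_{A_YX}X$ has image in $\mathbb CX$ and kills $X$, so its trace is zero. Also $\operatorname{tr}R(X,\bar X)=0$. Summing (5) over $k$ and using (4), we get $\deg W+|S|^2\le0$. So $S=0$, which is the claim.

(c) By (a), the $J$-subalgebra defined by $W$ is flat. The Gauss equation then gives $\mathcal H(Z)=|S_ZZ|^2$ for $Z\in W$. So $S_ZZ=0$, and $S_ZZ'$ is skew in $Z,Z'\in W$. Thus
$$\langle A_{C_k}Y,X\rangle=\langle Y,S_{C_k}X\rangle=-\langle Y,S_XC_k\rangle=-|C_k|^2 .$$
The middle term of (6) vanishes because $Y\perp W$. We obtain
$$R(X,\bar Y,Y,\bar X)=\langle Y_k,S_YX\rangle+|C_k|^2,\qquad R(X,\bar X,Y,\bar Y)=|Y_k|^2-|C_k|^2 .$$
Now sum (5) over $k$ and use (4).

(d) For $X\in W$ and $Y\in V$ we have $[X,\bar Y]\in W\oplus\bar W$, and $\theta_W$ vanishes on this space. So $W\subset\ker\Theta_W$. Part (c) applies to every unit vector of $W^\perp$. ∎

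## 4. Complex completeness

For $x\in\mathfrak g$, the right-invariant field $x^R$ is complete and real holomorphic. Call $(\mathfrak g,J)$ *complete* if all the fields $Jx^R$ are complete on the simply connected group $G$.

**Proposition 2.** *If $H\equiv0$, then $(\mathfrak g,J)$ is complete.*

The use of escape times below follows Forstnerič [Fo], and the disc estimate follows Griffiths and Shiffman (see [Sh]). The idea of Step 3 comes from the theory of Monge–Ampère foliations [Bu].

We begin with an observation. Let $L$ be the connected subgroup of a $J$-subalgebra $\mathfrak l$, and let $x\in\mathfrak l$. Then $Jx^R$ is tangent to $L$. Its trajectories in $L$ have the same lifetimes as in $G$, because the induced metric on $L$ is complete.

**Proof.** *Step 1: escape times.* Fix $x\in\mathfrak g$. Let $r_x(p)\in(0,\infty]$ be the forward lifetime of the trajectory of $Jx^R$ from $p$. It is lower semicontinuous. We claim that $e^{-r_x}$ is psh.

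The commuting fields $x^R$ and $Jx^R$ define a holomorphic local flow $\Phi(\tau,p)$, which exists for $0\le\operatorname{Im}\tau<r_x(p)$. Let $\gamma$ be a closed holomorphic disc in $G$. Let $f$ be a polynomial with $0<\operatorname{Im}f<r_x\circ\gamma$ on the unit circle. Suppose that the minimum $s_0$ of $(r_x\circ\gamma)/\operatorname{Im}f$ on the closed disc is at most $1$.

For $0\le s<s_0$ put $\gamma_s(\zeta)=\Phi(sf(\zeta),\gamma(\zeta))$. On the circle, $\gamma_s$ and $|\gamma_s'|$ are bounded uniformly in $s$. Since $H\le0$, the function $|\gamma_s'|$ is subharmonic. So all the discs $\gamma_s$ lie in one compact set. At a point where $s_0$ is attained, a trajectory of $Jx^R$ then stays in a compact set throughout its finite lifetime. This is impossible.

Hence $\operatorname{Im}f<r_x\circ\gamma$ on the whole disc. So $-r_x$ satisfies the submean inequality on discs, and the claim follows.

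*Step 2: the common Levi kernel.* Let $\mathcal P$ be the set of smooth bounded psh functions on $G$. It is invariant under left translations. So the common kernel of the closed forms $dd^cu$, $u\in\mathcal P$, is the left-invariant distribution of a $J$-subalgebra $\mathfrak l$. Let $L$ be its connected subgroup.

Since $e^u\in\mathcal P$ whenever $u\in\mathcal P$, we get $du(\mathfrak l)=0$. That is, $u(pl)=u(p)$ for $l\in L$. This identity extends to every bounded psh function $u$. Indeed, averages of left translates of $u$ lie in $\mathcal P$ and approximate $u$ in $L^1_{\rm loc}$, and $u$ equals its essential upper limit at each point.

So each $r_x$ is constant on $L$. For $x\in\mathfrak l$, the trajectory of $Jx^R$ from a point of $L$ stays in $L$, and a finite $r_x$ would decrease along it. Therefore
$$r_x=\infty\ \text{ on }L\quad\text{for all }x\in\mathfrak l.\tag7$$
In particular, every vector of $\mathfrak l$ is tangent to an entire curve in $L$. By (7), it suffices to prove $L=G$.

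*Step 3: $J$ descends.* By taking a finite sum, choose $u_0\in\mathcal P$ such that $dd^cu_0$ has kernel exactly $\mathfrak l$ at the identity. This form is invariant under right translation by $L$. Trivialize the normal bundle of $L$ by right translations. Then $dd^cu_0$ becomes a fixed symplectic form on $\mathfrak g/\mathfrak l$, and $J$ becomes a family of positive compatible complex structures.

We obtain a map from $L$ to a Siegel domain,
$$l\mapsto\operatorname{Ad}_l(\mathfrak q+\mathfrak l_{\mathbb C})/\mathfrak l_{\mathbb C}.$$
It is holomorphic, since $\mathfrak q\cap\mathfrak l_{\mathbb C}$ preserves $\mathfrak q+\mathfrak l_{\mathbb C}$. It is constant on entire curves, so its differential vanishes at the identity. Thus $\operatorname{Ad}L$ commutes with $J$ on $\mathfrak g/\mathfrak l$. The same holds for the closure of $L$, which normalizes $\mathfrak l$.

*Step 4: $L$ is closed.* Let $x$ lie in the Lie algebra of the closure of $L$, and regard it as a left-invariant field. Then $xu=0$ for all $u\in\mathcal P$, and $[x,Jx]\in\mathfrak l$ by Step 3. With $d^cu=-du\circ J$,
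$$0\le dd^cu(x,Jx)=x^2u+(Jx)^2u+(J[x,Jx])u=(Jx)^2u .$$
So $t\mapsto u(p\exp tJx)$ is bounded and convex, hence constant. Thus $dd^cu(x,Jx)=0$, and $x\in\mathfrak l$.

*Step 5: $L=G$.* Now $G/L$ is a homogeneous complex manifold, and $G\to G/L$ is holomorphic. The function $u_0$ descends and is strictly psh at the base point. By the theorems of Sibony and Nakajima, $G/L$ is a bounded domain or a point.

Suppose it is not a point. Consider $|df(v)|/(1-|f|^2)$, where $f$ is a holomorphic map from $G$ to the unit disc and $v$ is a unit tangent vector. By homogeneity and Montel's theorem, this quantity attains a positive maximum at some $(f,v)$.

Choose a holomorphic curve $\gamma$ with $\gamma'(0)=v$ and $\nabla_{\gamma'}\gamma'(0)=0$. Since $H(v)=0$, the Laplacian of $\log|\gamma'|$ vanishes at $0$. Hence
$$\log\frac{|(f\circ\gamma)'|}{(1-|f\circ\gamma|^2)\,|\gamma'|}$$
has positive Laplacian at its maximum point $0$. This is a contradiction. ∎

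Completeness passes to $J$-subalgebras, by the observation above, and to quotients by $J$-invariant ideals. It has two consequences.

First, by Palais' theorem, the simply connected complex group $G_{\mathbb C}$ acts on $G$, extending the left translations. The stabilizer $Q$ of the identity has Lie algebra $\mathfrak q$. Since $G$ acts simply transitively,
$$G\times Q\to G_{\mathbb C}\ \text{ is a diffeomorphism.}\tag8$$
In particular, $Q$ is connected and simply connected.

Second,
$$A_XX\in\mathbb CX\ \Longrightarrow\ A_XX=0.\tag9$$
Otherwise $X$ would define a nonabelian two-dimensional $J$-subalgebra. Its group is a half-plane, which contains no entire curve.

## 5. The solvable case

**Throughout §§5–6, $(\mathfrak g,J)$ is complete and $H\le0$.** Both conditions pass to $J$-subalgebras.

Let $\mathfrak r$ be the radical of $\mathfrak g$, and put $\mathfrak n=[\mathfrak g,\mathfrak r]$. Let $\mathfrak e$ be the largest ideal of $\mathfrak g_{\mathbb C}$ contained in $\mathfrak q$; then $A(\mathfrak e)=0$. Put
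$$\mathfrak i=\mathfrak r+\mathfrak g\cap(\mathfrak e\oplus\bar{\mathfrak e}),\qquad \operatorname{pr}:\mathfrak g\to\mathfrak s=\mathfrak g/\mathfrak i .$$
The algebra $\mathfrak s$ is semisimple. For any submodule $W$, the form $\theta_W$ vanishes on $\mathfrak e\oplus\bar{\mathfrak e}$. So $\theta_W(\mathfrak n)=0$ implies $\theta_W([\mathfrak g,\mathfrak i])=0$.

For $z\in\mathfrak g_{\mathbb C}$, let $\delta_z$ be the derivation acting on each generalized eigenspace of $\operatorname{ad}z$ by the real part of the eigenvalue.

**Lemma 3.** *For $x\in\mathfrak n$, some $\operatorname{Ad}G$-conjugate $\delta$ of $\delta_{Jx}$ commutes with $J$, preserves every submodule $W$, and satisfies $\operatorname{tr}_W\delta=-i\theta_W(x)$.*

**Proof.** Put $y=Jx-ix\in\mathfrak q$. Let $N=\exp\operatorname{ad}\mathfrak n_{\mathbb C}$, a unipotent normal subgroup of $\operatorname{Aut}\mathfrak g_{\mathbb C}$. Let $T$ be the maximal torus of the Zariski closure of $\exp(\mathbb C\operatorname{ad}Jx)$. The semisimple parts of $\operatorname{ad}y$ and $\operatorname{ad}Jx$ agree modulo $\operatorname{Lie}N$. So both lie in $\operatorname{Lie}(T\ltimes N)$, and they are $N$-conjugate.

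By (8), write the conjugating element as $aq$ with $a\in G$ and $q\in Q$. Then
$$\delta:=\operatorname{Ad}_a^{-1}\delta_{Jx}\operatorname{Ad}_a=\delta_{\operatorname{Ad}_qy}$$
is real, and it is a polynomial in $\operatorname{ad}(\operatorname{Ad}_qy)$. So it preserves $\mathfrak q$, $V$ and all submodules. Finally, $\operatorname{tr}_W\delta=\operatorname{Re}\theta_W(y)=-i\theta_W(x)$. ∎

We write $V^\nu$ for the $\nu$-eigenspace of such a $\delta$, and $V^{>0}$, $V^{\ne0}$ and so on for sums of eigenspaces. For $X\in V^\nu$, the operator $A_X$ shifts weights by $\nu$. If $\nu\ne0$, it is therefore nilpotent, and it vanishes on any split subspace containing $X$.

**Proposition 4.** *Every $J$-subalgebra with solvable image in $\mathfrak s$ is split.*

**Proof.** The intersection of $\mathfrak e$ with the complexified subalgebra is an ideal contained in its $(0,1)$-part. So the subalgebra's own quotient $\mathfrak s$ is zero. We may thus assume $\mathfrak s=0$ and, by induction on dimension, that all proper $J$-subalgebras are split. We must show that $V$ is split.

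Since $\mathfrak q/\mathfrak e$ is solvable, $V$ has a full flag of submodules $W_k$. Let $\lambda_k$ be the character of $W_k/W_{k-1}$.

It suffices to show that all $\deg W_k=0$. Indeed, suppose that $W_{k-1}$ is an orthogonal sum of invariant lines. It is split by (9), so $W_{k-1}^\perp$ is a submodule by Lemma 1(b). Thus $W_k$ is also an orthogonal sum of invariant lines. By induction and (9), $V$ is split.

If $\theta_{\lambda_k}(\mathfrak n)=0$, then $d\theta_{\lambda_k}=0$. If this holds for every $k$, we are done. Otherwise choose $x\in\mathfrak n$ such that $\theta_{\lambda_k}(x)\neq0$ whenever $\theta_{\lambda_k}(\mathfrak n)\ne0$. Lemma 3 gives $\delta\ne0$. Then $\ker\delta$ is a proper $J$-subalgebra, so $V^0$ is split.

Since $A\ne0$, the image of $\mathfrak q$ in the solvable algebra $\mathfrak g_{\mathbb C}/(\mathfrak e\oplus\bar{\mathfrak e})$ is proper. It therefore lies in a subalgebra of codimension one. This gives a submodule $V'\subset V$ of codimension one which is a subalgebra, and hence split.

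Let $\nu$ be the eigenvalue of $\delta$ on $V/V'$. After replacing $(x,\delta)$ by $(-x,-\delta)$ if necessary, we have $\nu\ge0$ and $V^{>0}\ne0$.

We have $V=V'+V^\nu$, and $A_XV'=0$ for $X\in V'\cap V^{\neq0}$. So $W=V'\cap V^{>0}$ and $V'\cap V^{\ge0}$ are submodules. For $X\in W$ we also have $A_XV^\nu\subset V^{>\nu}\subset W$. Lemma 1(d) gives $\Theta_W\le0$.

The kernel of $\Theta_W$ contains the split space $V^0$. It also contains each $V^\mu$ with $\mu\neq0$, by (3), because $A_XX\in V^{2\mu}$ for $X\in V^\mu$. Thus $\Theta_W=0$. It follows that $\operatorname{tr}_W\delta=-i\theta_W(x)=0$, so $W=0$.

Consequently $\nu>0$, and $V^0=V'\cap V^{\geq0}$ is a submodule. By the choice of $x$ it has degree zero. By Lemma 1(b), $(V^0)^\perp$ is a submodule. It is then $\delta$-invariant, so it equals $V^{\ne0}$.

Complete a split basis of $V^0$ to a unitary basis $e_j$ of $V$. Then $A_{e_j}e_j\in V^{\ne0}$ for all $j$. By (3), every submodule has degree zero. ∎

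Propositions 2 and 4 and Lemma 1(a) already prove Theorem A for solvable groups.

## 6. The semisimple quotient

The aim of this section is to show that $\mathfrak s$ is compact. The first lemma uses the topological approach to factorizations of Lie groups due to Onishchik, Ozeki and Koszul; see [On].

**Lemma 5.** *Let $(\mathfrak g,J)$ be any complete algebra. Let $\mathfrak g_s=\mathfrak g/\mathfrak r$, and let $\mathfrak f$ be a Levi subalgebra of $\mathfrak q$.*

(a) *Each simple ideal of $\mathfrak g_s$ is compact or is a complex simple algebra viewed as real. The number of complex ones equals the number of simple factors of $\mathfrak f$.*

(b) *If $\mathfrak g_s\ne0$, then $(\mathfrak g_s)_{\mathbb C}$ has a simple ideal $I$ such that $\mathfrak f$ projects trivially to $I$, and every simple factor of $\mathfrak f$ has dimension at least $\dim I$.*

**Proof.** Let $K_1,K_2,K_3$ be maximal compact subgroups of $G,Q,G_{\mathbb C}$. They are simply connected, hence semisimple. By (8), $\dim K_1+\dim K_2=\dim K_3$, and
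$$\pi_3(K_1)\oplus\pi_3(K_2)\to\pi_3(K_3)$$
is an isomorphism.

The matrix of this map has one row for each simple ideal of $(\mathfrak g_s)_{\mathbb C}$, and one column for each simple factor of $K_1$ or $K_2$. An entry is zero if the corresponding projection is zero. With the standard generators, it is $1$ if the complexified projection is an isomorphism.

A nonzero term of the determinant matches each complexified factor with an ideal into which it embeds. By the dimension count, all these embeddings are isomorphisms.

Consider a noncompact, absolutely simple ideal of $\mathfrak g_s$. A factor of $K_1$ coming from it could only be matched with its complexification, which is too large. So there is no such factor, and the ideal is $\mathfrak{sl}_2(\mathbb R)$. This is excluded too, because $G\to G_{\mathbb C}$ is injective and $\widetilde{SL}_2(\mathbb R)\to SL_2(\mathbb C)$ is not. Counting rows and columns now proves (a).

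Let $d$ be the least dimension of a simple ideal of $(\mathfrak g_s)_{\mathbb C}$. All factors have dimension at least $d$. The rows of dimension $d$ are supported in the columns of dimension $d$, and they form an invertible square block.

Each of these rows has exactly one nonzero entry from $K_1$ and at most one from $K_2$, and these entries equal $1$. If every such row had an entry from $K_2$, the block would kill the vector equal to $1$ on the $K_1$-columns and $-1$ on the $K_2$-columns. So some row has none, which proves (b). ∎

Apply (a) after dividing by $\mathfrak g\cap(\mathfrak e\oplus\bar{\mathfrak e})$. For every $J$-subalgebra $\mathfrak m\supset\mathfrak i$ we obtain
$$(\mathfrak q\cap\mathfrak m_{\mathbb C})/\mathfrak e\ \text{ is solvable}\iff\operatorname{pr}\mathfrak m\ \text{ has compact Levi factor}.\tag{10}$$

Let $U=V\cap(\mathfrak q+\mathfrak i_{\mathbb C})$. This submodule is the $(1,0)$-part of the $J$-subalgebra $\mathfrak i+J\mathfrak i$.

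**Lemma 6.** *Suppose that $\operatorname{pr}(J\mathfrak i)$ is an abelian subalgebra of a compact semisimple subalgebra of $\mathfrak s$. Then $\theta_W([\mathfrak g,\mathfrak i])=0$ for every submodule $W$, and $\Theta_U\le0$.*

**Proof.** By Proposition 4, $U$ is split. Let $x\in\mathfrak n$, with $\delta$ as in Lemma 3. By hypothesis $\delta$ induces zero on $\mathfrak s$, so $V^{\ne0}\subset U$. Hence $A_XU=0$ for $X\in V^{\ne0}$.

It follows that $W'=V^{>0}$ is a submodule satisfying the hypotheses of Lemma 1(d). So $\Theta_{W'}\le0$, and $U\subset\ker\Theta_{W'}$. This gives $\theta_{W'}([\mathfrak g,\mathfrak i])=0$. Hence $\operatorname{tr}_{W'}\delta=0$, so $W'=0$. Likewise $V^{<0}=0$. Thus $\delta=0$, and Lemma 3 gives the first assertion.

In particular, $\mathfrak i+J\mathfrak i$ lies in the kernel of the closed form $\Theta_U$. So $\Theta_U$ induces a Hermitian form on $V/U=\mathfrak s_{\mathbb C}/\operatorname{pr}\mathfrak q$ that is invariant under $\operatorname{pr}(J\mathfrak i)$. This algebra acts diagonalizably with imaginary weights, so its weight spaces are $\Theta_U$-orthogonal. On each weight space $\Theta_U\le0$, by Lemma 1(c). ∎

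Now let $\mathfrak m\supset\mathfrak i$ be a $J$-subalgebra such that $\mathfrak k=\operatorname{pr}\mathfrak m$ is a compact Lie algebra, possibly with centre. By (10), $\mathfrak q'=\operatorname{pr}(\mathfrak q\cap\mathfrak m_{\mathbb C})$ lies in a Borel subalgebra $\mathfrak b=\mathfrak t_{\mathbb C}\oplus\mathfrak u$ of $\mathfrak k_{\mathbb C}$, where $\mathfrak t=\mathfrak k\cap\mathfrak b$. Note that $\operatorname{pr}(J\mathfrak i)\subset\mathfrak t$, since $Jx-ix\in\mathfrak q$.

Call the roots in $\mathfrak u$ negative. Choose root vectors with $\bar z_\beta=-z_{-\beta}$ and $[z_\beta,z_{-\beta}]=h_\beta$, the coroot. For a simple root $\alpha$, let $V_{\mathfrak t}\subset V_\alpha$ be the preimages in $V\cap\mathfrak m_{\mathbb C}$ of $\mathfrak b$ and $\mathfrak b+\mathbb Cz_\alpha$. Both are $(1,0)$-parts of $J$-subalgebras; call the second subalgebra $\mathfrak m_\alpha$. By Proposition 4, $V_{\mathfrak t}$ is split.

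Let $Y_\alpha\in V_\alpha$ be a unit vector orthogonal to the hyperplane $V_{\mathfrak t}$. Then $\operatorname{pr}Y_\alpha\in c_\alpha z_\alpha+\mathfrak t_{\mathbb C}$ with $c_\alpha\ne0$. For $\mu\in i\mathfrak t^*$, extended by zero on the root spaces,
$$d(\mu\circ\operatorname{pr})(Y_\alpha,\bar Y_\alpha)=|c_\alpha|^2\mu(h_\alpha).\tag{11}$$

**Lemma 7.** *We have $[\mathfrak q',\mathfrak q']=\mathfrak u$, and $\mathfrak q'$ contains a regular element of $\mathfrak t_{\mathbb C}$. The curvature $R^\alpha$ of $\mathfrak m_\alpha$ satisfies*
$$\operatorname{tr}R^\alpha(Y_\alpha,\bar Y_\alpha)=\Theta_U(Y_\alpha,\bar Y_\alpha)+2|c_\alpha|^2\le0 .$$
*If equality holds, then $A_XY_\alpha\in\mathbb CY_\alpha$ for all $X\in V_{\mathfrak t}$.*

**Proof.** By (8) for $\mathfrak m$, every conjugate $\mathfrak q''$ of $\mathfrak q'$ in $\mathfrak k_{\mathbb C}$ satisfies $\mathfrak q''+\bar{\mathfrak q}''=\mathfrak k_{\mathbb C}$. In particular, no root vanishes on the projection of $\mathfrak q'$ to $\mathfrak t_{\mathbb C}$. So some $\exp\mathfrak u$-conjugate $\mathfrak q''$ contains a regular element of $\mathfrak t_{\mathbb C}$.

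Then $\mathfrak q''=(\mathfrak q''\cap\mathfrak t_{\mathbb C})\oplus(\mathfrak q''\cap\mathfrak u)$, and the spanning condition forces $\mathfrak u\subset\mathfrak q''$. Hence $\mathfrak q'=\mathfrak q''$, and the first assertion follows.

Thus $\mathfrak q'$ acts trivially on $V_{\mathfrak t}/U=\mathfrak b/\mathfrak q'$, and by $\alpha$ on $V_\alpha/V_{\mathfrak t}$. The trace formula follows from (11).

Apply Lemma 1(c) inside $\mathfrak m_\alpha$, with $W=V_{\mathfrak t}$ and $Y=Y_\alpha$. Here all $Y_k=0$. By (4) and $H\le0$, we get $\operatorname{tr}R^\alpha(Y_\alpha,\bar Y_\alpha)\le-\sum|C_k|^2$. ∎

**Proposition 8.** *The algebra $\mathfrak q/\mathfrak e$ is solvable, and $\mathfrak s$ is compact.*

**Proof.** The two assertions are equivalent by (10). Take a counterexample of least dimension. Let $\mathfrak f\ne0$ be a semisimple subalgebra of $\mathfrak q$ lifting a Levi factor of $\mathfrak q/\mathfrak e$.

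Each simple factor $\mathfrak f_0$ of $\mathfrak f$ acts nontrivially on $V$. Otherwise $[\mathfrak f_0,\mathfrak g_{\mathbb C}]\subset\mathfrak q$. The subalgebra generated by this space is an ideal, because $\mathfrak g_{\mathbb C}$ is the sum of this space and the centralizer of $\mathfrak f_0$. We would get $\mathfrak f_0\subset\mathfrak e$.

Apply Lemma 5(b) modulo $\mathfrak e\oplus\bar{\mathfrak e}$ to obtain an ideal $I\subset\mathfrak s_{\mathbb C}$. The image of $\mathfrak q$ in $I$ lies in a Borel subalgebra $\mathfrak b_I$. Let $\mathfrak h\subset\mathfrak g$ be the preimage of $\mathfrak b_I$. It is a proper $J$-subalgebra, and $V/\mathfrak h^{1,0}=I/\mathfrak b_I$.

Suppose that a simple factor of $\mathfrak f$ projects trivially to $\bar I$. Then it lies in $\mathfrak h_{\mathbb C}$, so by minimality it acts trivially on $\mathfrak h^{1,0}$. It also acts trivially on $I/\mathfrak b_I$, hence on $V$, which is impossible.

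So $I\ne\bar I$, and by the dimension bound $\mathfrak f$ is simple and maps isomorphically onto $\bar I$. By Lemma 5(a),
$$\mathfrak s=\mathfrak l\oplus\mathfrak c,\qquad \mathfrak l_{\mathbb C}=I\oplus\bar I,\qquad \mathfrak c\text{ compact semisimple}.$$

*Case 1: $\mathfrak f$ projects trivially to $\mathfrak c_{\mathbb C}$.* Then $\mathfrak q$ lies in $\mathfrak a=\operatorname{pr}^{-1}(\mathfrak b_I\oplus\bar I\oplus\mathfrak b_{\mathfrak c})$, for some Borel subalgebra $\mathfrak b_{\mathfrak c}$ of $\mathfrak c_{\mathbb C}$. The image of $\mathfrak g\cap\mathfrak a$ in $\mathfrak s$ is solvable, so $V\cap\mathfrak a$ is split.

Hence the Borel subalgebra $\mathfrak f\cap\bar{\mathfrak a}$ of $\mathfrak f$ acts on $V\cap\mathfrak a$ by commuting operators. Since $\mathfrak f$ is simple, it acts trivially there. It also acts trivially on the quotient $\mathfrak g_{\mathbb C}/\mathfrak a$, hence on $V$. This is a contradiction.

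*Case 2: $\mathfrak f$ embeds in $\mathfrak c_{\mathbb C}$.* The kernel of $\operatorname{pr}\mathfrak q\to\mathfrak c_{\mathbb C}$ is then a solvable ideal, so it projects trivially to $\bar I$. Hence $(\operatorname{pr}\mathfrak q+I)\cap\mathfrak l_{\mathbb C}=I$. Put
$$\mathfrak a=\operatorname{pr}^{-1}(\operatorname{pr}\mathfrak q+I),\qquad\mathfrak m=\mathfrak g\cap\mathfrak a.$$
Then $\mathfrak k=\operatorname{pr}\mathfrak m$ meets $\mathfrak l$ trivially. So it embeds in $\mathfrak c$ and is a compact Lie algebra.

The connected group of $\mathfrak a$ is transitive on the flag variety of $I$, where $Q$ has a fixed point. By (8), the connected group of $\mathfrak m$ is transitive there too. A central element of the projection of $\mathfrak k$ to $\mathfrak l$ gives a vector field on the flag variety that has a zero and is invariant under a transitive group. So that element is zero.

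The projection of $\mathfrak k$ to $\mathfrak l$ is therefore nonzero, compact and semisimple. Thus $\mathfrak k$ is nonabelian and lies in a compact semisimple subalgebra of $\mathfrak s$. Since $\operatorname{pr}(J\mathfrak i)\subset\mathfrak t\subset\mathfrak k$, Lemma 6 applies. It gives $\Theta_U=d(\sigma\circ\operatorname{pr})\le0$ for some $\sigma\in\mathfrak s_{\mathbb C}^*$.

We have $\operatorname{pr}\mathfrak h=\mathfrak b_{\mathfrak l}\oplus\mathfrak c$, where $\mathfrak b_{\mathfrak l}$ is a Borel subalgebra of the complex algebra $\mathfrak l$. Let $\mathfrak j=\operatorname{pr}^{-1}\mathfrak b_{\mathfrak l}$, an ideal of $\mathfrak h$. By (10), the subalgebra $\mathfrak j_{\mathbb C}+\mathfrak q\cap\mathfrak h_{\mathbb C}$ has solvable image in $\mathfrak s_{\mathbb C}$. So its real part $\mathfrak j+J\mathfrak j$ is split, and it lies in $\ker\Theta_U$.

Thus $\sigma$ vanishes on $[\mathfrak b_{\mathfrak l},\mathfrak l]=\mathfrak l$. It also vanishes on $\operatorname{pr}[\mathfrak q,\mathfrak q]$, since $\Theta_U$ has type $(1,1)$. Hence $\Theta_U$ restricts to zero on $\mathfrak a\supset\mathfrak m_{\mathbb C}$. As $\mathfrak k$ has a simple root, this contradicts Lemma 7. ∎

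## 7. Proof of Theorem A for $c=0$

By Proposition 2, the results of §§5–6 apply. By Proposition 8, $\mathfrak s$ is compact.

Under the hypothesis of part 3 this forces $\mathfrak s=0$. Then $R=0$ by Proposition 4 and Lemma 1(a), which proves part 3. If $G$ is nilpotent, each $A_X$ is moreover both nilpotent and diagonal. So $A=0$ and $G$ is a complex Lie group, as in [LZ1].

Now assume that $G$ is unimodular or covers a compact Hermitian manifold. We use the notation of Lemma 7 with $\mathfrak m=\mathfrak g$ and $\mathfrak k=\mathfrak s$.

**Step 1: the Ricci forms vanish.** Since $\mathfrak q/\mathfrak e$ is solvable, the composition factors of $V$ are characters $\lambda$. By Lemma 6, each has a unique decomposition
$$\theta_\lambda=\chi_\lambda+\mu_\lambda\circ\operatorname{pr},\qquad\chi_\lambda([\mathfrak g,\mathfrak g])=0,\quad\mu_\lambda\in i\mathfrak k^* .$$
The form $\mu_\lambda$ vanishes on $[\mathfrak q',\mathfrak q']=\mathfrak u$ and on $\bar{\mathfrak u}$, so $\mu_\lambda\in i\mathfrak t^*$.

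Let $\mu$ be the sum of the $\mu_\lambda$, counted with multiplicity. The first Chern–Ricci form is $\rho=\Theta_V$. If $\operatorname{pr}Y\in\sum_{\beta>0}y_\beta z_\beta+\mathfrak t_{\mathbb C}$, then
$$\rho(Y,\bar Y)=\sum_{\beta>0}|y_\beta|^2\mu(h_\beta).$$
The nonzero weights of $V/U=\mathfrak k_{\mathbb C}/\mathfrak q'$ are the positive roots, and their sum takes the value $2$ on each simple coroot. So Lemma 7 gives
$$\rho(Y_\alpha,\bar Y_\alpha)=\Theta_U(Y_\alpha,\bar Y_\alpha)+2|c_\alpha|^2\le0 .$$
Thus $\mu(h_\alpha)\le0$ for all simple $\alpha$, and hence $\rho\le0$.

Put $\eta_i=\sum_kT^k_{ik}$, $s=\sum R_{i\bar ik\bar k}$ and $\hat s=\sum R_{k\bar ii\bar k}$. The first Bianchi identity gives
$$\sum_k\big(R_{i\bar jk\bar k}-R_{k\bar ji\bar k}\big)=-\nabla_{\bar j}\eta_i.\tag{12}$$
Its trace is Gauduchon's identity: $s-\hat s-|\eta|^2$ is, up to sign, the divergence of the vector field dual to $\eta$ (see [QT, §2]). This field is left-invariant, so its divergence is constant. The constant is zero if $G$ is unimodular. It is also zero if $G$ covers a compact manifold, by integration there.

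Since $H=0$, we have $s+\hat s=0$, so $2s=|\eta|^2$. As $\rho\le0$, this forces $\rho=0$ and $\eta=0$. In particular, equality holds in Lemma 7 for every $\alpha$.

By (12), both mixed Ricci contractions vanish. The four Ricci contractions sum to zero because $H=0$. Hence $\sum_iR(e_i,\bar e_i)=0$. Bochner's formula now gives the following statement.

> (B) A holomorphic section of constant norm of $\operatorname{End}T^{1,0}G$, or of $T^{1,0}G$ tensored with a flat Hermitian bundle, is parallel.

**Step 2: the form of $A$.** Let $\mathfrak q_0=\mathfrak q\cap\mathfrak i_{\mathbb C}$. Then $\mathfrak q_0\subset\bar U$ and $A(\mathfrak q_0)V\subset U$. The equality case of Lemma 7 therefore gives $A(\mathfrak q_0)Y_\alpha=0$. This says that $Y_\alpha$ normalizes $\mathfrak q_0$.

The normalizer of $\mathfrak q_0$ also contains $\mathfrak q$. By Lemma 7 its image in $\mathfrak k_{\mathbb C}$ contains $\mathfrak u$ and all the simple root vectors $z_\alpha$, so the image is all of $\mathfrak k_{\mathbb C}$. Hence $V$ is the sum of $U$ and the common kernel of $A(\mathfrak q_0)$. Since $U$ is split, $A(\mathfrak q_0)$ consists of diagonalizable operators.

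By Lie's theorem, $A([\mathfrak q,\mathfrak q])$ consists of nilpotent operators. So $A$ kills $\mathfrak q_0\cap[\mathfrak q,\mathfrak q]$. Consequently $A=\pi\circ\operatorname{pr}$ on $[\mathfrak q,\mathfrak q]$, for a representation $\pi$ of $\mathfrak u$.

We have $\bar V_{\mathfrak t}=\mathfrak q\cap\operatorname{pr}^{-1}\mathfrak t_{\mathbb C}$. So $\mathfrak q=\bar V_{\mathfrak t}+[\mathfrak q,\mathfrak q]$, the algebra $A(\bar V_{\mathfrak t})$ is commutative, and
$$[A(y),\pi(z_{-\beta})]=-\beta(\operatorname{pr}y)\,\pi(z_{-\beta})\qquad(y\in\bar V_{\mathfrak t},\ \beta>0).$$
Thus the nilpotent part of $A(y)$ commutes with $A(\mathfrak q)$. It defines a holomorphic endomorphism of constant norm, which is parallel by (B). It then commutes with $A(y)^*$, hence with its own adjoint, and so it is zero.

Therefore $V$ is the direct sum of joint eigenspaces $V[\lambda]$ of $A(\bar V_{\mathfrak t})$, indexed by the composition characters. On $V[\lambda]$ define $\chi=\chi_\lambda$ and $\pi|_{\mathfrak t_{\mathbb C}}=\mu_\lambda$. The operator $\pi(z_{-\beta})$ lowers $\mu_\lambda$ by $\beta$ and preserves $\chi_\lambda$. So $\pi$ is a representation of $\mathfrak b$ commuting with $\chi$, and
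$$A=\chi+\pi\circ\operatorname{pr}\quad\text{on }\mathfrak q .$$
Every submodule is stable under $\chi$ and $\pi$.

**Step 3: a Lefschetz property.** Fix a simple root $\alpha$, and put $F_\alpha=\pi(z_{-\alpha})$. By the equality case of Lemma 7, $A(\bar V_{\mathfrak t})$ is diagonal in a unitary basis of $V_\alpha$. So the Chern connection of $\mathfrak m_\alpha$ agrees with the representation $\chi+\pi\circ\operatorname{pr}$ on the subalgebra $V_{\mathfrak t}\oplus\bar V_\alpha$. Hence $R^\alpha(X,\cdot)=0$ for $X\in V_{\mathfrak t}$. For $Z\in V_\alpha$ this gives
$$0\ge R^\alpha(Z,\bar Z,Z,\bar Z)=|\langle Z,Y_\alpha\rangle|^2\,\langle R^\alpha(Y_\alpha,\bar Y_\alpha)Z,Z\rangle .$$
Thus $R^\alpha(Y_\alpha,\bar Y_\alpha)\le0$.

Decompose $V_\alpha$ into Jordan strings of $F_\alpha$ spanned by joint eigenvectors. Each string is a submodule for $\mathfrak m_\alpha$. By (4) and (11), the trace of $\pi(h_\alpha)$ on each string is nonpositive. By equality in Lemma 7, the total trace is zero. So $\pi(h_\alpha)$ has eigenvalues $m,m-2,\dots,-m$ on a string of length $m+1$.

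It follows that on $V_\alpha$ the eigenvalues of $\pi(h_\alpha)$ are integers, and that $F_\alpha^j$ maps the $j$-eigenspace isomorphically onto the $(-j)$-eigenspace for every $j\ge0$. The same holds on $V/V_\alpha=\mathfrak k_{\mathbb C}/(\mathfrak b+\mathbb Cz_\alpha)$, which is a module for the $\mathfrak{sl}_2$ of $\alpha$. Hence it holds on $V$.

So there is a unique operator $E_\alpha$ on $V$ such that $(E_\alpha,\pi(h_\alpha),F_\alpha)$ satisfies the $\mathfrak{sl}_2$ relations. By uniqueness, $E_\alpha$ commutes with $\chi$ and with $\pi(\ker\alpha)$.

**Step 4: flatness.** Let $\beta\ne\alpha$ be simple, and put $m=-\beta(h_\alpha)\ge0$. Regard $\operatorname{End}V$ as a module for the $\mathfrak{sl}_2$ of $\alpha$. The element $F_\beta$ has weight $m$. It is killed by $(\operatorname{ad}F_\alpha)^{m+1}$, because this relation holds in $\mathfrak u$. So it is a highest weight vector, that is, $[E_\alpha,F_\beta]=0$.

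By symmetry $[F_\alpha,E_\beta]=0$. So $E_\beta$ is a lowest weight vector of weight $-m$, and $(\operatorname{ad}E_\alpha)^{m+1}E_\beta=0$. By Serre's theorem, $\pi$ extends to a representation of $\mathfrak k_{\mathbb C}$ commuting with $\chi$.

Now $\chi+\pi\circ\operatorname{pr}$ is a representation of $\mathfrak g_{\mathbb C}$ extending $A$. Since $\mathfrak k$ is compact semisimple and $\chi$ is diagonal and imaginary on $\mathfrak g$, the algebra $\mathfrak g$ preserves some Hermitian product $g_0$ on $V$. The representation is therefore the Chern connection of the left-invariant metric $g_0$, and this connection is flat.

The identity map $(T^{1,0}G,g_0)\to(T^{1,0}G,g)$ is holomorphic and has constant norm. By (B) it is parallel. So $g$ and $g_0$ have the same Chern connection, and $R=0$. ∎
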